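\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title[Rational divisors on surfaces]{Scott's inequality and Pick's formula for rational divisors on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Scott's inequality from rational polygons to nef and big divisors on all complex projective surfaces. Adjoint forms take the place of interior lattice points. Given their number and the denominator of the divisor, we obtain sharp bounds for the number of sections and for the self-intersection, and we determine the extremal pairs. A sharp inequality between all these invariants replaces Pick's formula. The first two bounds have a version for real divisors which contains the classical bound of Castelnuovo and Enriques. Applications include a volume bound for Weil divisors on $\varepsilon$-log canonical surfaces, a sharp non-vanishing theorem, and a mixed volume inequality for rational polytopes of every dimension.
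\end{abstract}

\maketitle

\section{Introduction}

A \emph{polarized surface} is a pair $(X,D)$ consisting of a normal complex projective surface and a nef and big $\R$-Cartier $\R$-divisor. It is \emph{$k$-rational} if $kD$ is Cartier. For a nonzero rational $2$-form $\omega$ and a prime divisor $E$ on a resolution of $X$, put
\[
a_E(\omega):=\ord_E(\omega)+\ord_E(D)+1,
\]
where $D$ is pulled back to the resolution. We call $\omega$ \emph{adjoint} if $a_E(\omega)>0$ for all $E$. Together with zero, the adjoint forms make up a vector space. It equals $H^0(X,K_X+\up D)$ if $X$ is smooth and $D$ has simple normal crossing (snc) support. We write
\[
i:=\text{dimension of this space},\qquad \ell:=h^0(X,\dn D),\qquad b:=\ell-i .
\]
Two polarized surfaces are \emph{equivalent} if they have a common resolution on which the two divisors differ by a principal divisor.

A rational polygon $P$ of denominator $k$ defines a $k$-rational toric polarized surface. There, $i$ and $b$ count the interior and the boundary lattice points of $P$, and $D^2$ is twice its area. For lattice polygons with $i\ge1$, Scott \cite{Sco76} proved $b\le 2i+6$, apart from the case $(i,b)=(1,9)$. This inequality is not special to toric surfaces. For linear systems of curves it goes back to Castelnuovo and Enriques, see \cite{Har69}, \cite[Section 7]{CR06} and \cite{HS09,HS13}. For polygons of denominator $k\ge2$, the sharp bound on $b$ is due to Bohnert and Springer \cite{BS24}, and the sharp bound on the area is due to Bohnert \cite{Boh23}. We show that both hold on every surface.

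The extremal pair lives on the Hirzebruch surface $\FF_n$ with $n=k(i+1)$, negative section $\sigma$ and fibre $F$. Its divisor is
\[
D_{k,i}:=\left(1+\tfrac1k\right)\sigma+(k+1)(i+1)F .
\]
This is the toric pair of the triangle $\conv\big((0,\frac1k),(0,-1),((k+1)(i+1),-1)\big)$ of Lagarias and Ziegler \cite{LZ91}.

\begin{thm}\label{thm:scott}
Let $(X,D)$ be a $k$-rational polarized surface with $k\ge2$ and $i\ge1$. Then
\[
b\le (k+1)(i+1)+3\qquad\text{and}\qquad D^2\le\frac{(k+1)^2}{k}(i+1).
\]
If $(k,i)\ne(2,1)$, then each of the two bounds is attained if and only if $(X,D)$ is equivalent to $(\FF_{k(i+1)},D_{k,i})$.
\end{thm}

For $(k,i)=(2,1)$, a cubic curve in $\PP^2$ attains both bounds as well. The denominator enters the bounds only through the estimate $a_E(\omega)\ge\frac1k$, and it suffices to have such an estimate for a single form.

\begin{thm}\label{thm:real}
Let $(X,D)$ be a polarized surface and $0<\varepsilon\le1$. Assume that some adjoint form $\omega$ satisfies $a_E(\omega)\ge\varepsilon$ for all $E$. Then
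\[
D^2\le\max\left\{\frac{(2i+1)^2}{i},\ \frac{(1+\varepsilon)^2}{\varepsilon}(i+1)\right\},
\]
and either $(i,b)=(1,9)$ or
\[
b\le\max\left\{2i+6,\ i+4+\left\lfloor\frac{i+1}{\varepsilon}\right\rfloor\right\}.
\]
Both bounds are attained for every $i\ge1$ and every rational $\varepsilon$. If $D^2>(2i+1)^2/i$, then a resolution of $X$ has a ruling whose fibres satisfy $D\cdot F<2$.
\end{thm}

Pick's formula expresses $D^2$ by $i$ and $b$ when $D$ is a Cartier divisor on a toric surface. For polygons of denominator $k\ge4$, the largest area for given $i$ and $b$ was found in \cite[Theorem 1.3]{BS24}. On arbitrary surfaces the answer is a single linear function.

\begin{thm}\label{thm:pick}
Let $(X,D)$ be a $k$-rational polarized surface with $k\ge3$ and $i\ge1$, and put $\tilde b:=(k+1)(i+1)+3-b$. Then
\[
k^2D^2\le k(k+1)^2(i+1)-\tilde b .
\]
This bound is attained for every integer $b$ with $-i\le b\le(k+1)(i+1)+3$. Every pair attaining it is equivalent to a blow-up $\pi$ of $\FF_{k(i+1)}$ in $\tilde b$ points, possibly infinitely near, with the divisor
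\[
\pi^*D_{k,i}-\tfrac1k\,(E_1+\dots+E_{\tilde b}).
\]
Here the $E_j$ are the total transforms of the exceptional curves.
\end{thm}

In the language of the minimal model program, Theorem~\ref{thm:real} has the following consequence.

\begin{cor}\label{cor:log}
Let $(X,B)$ be a projective $\varepsilon$-log canonical surface pair with $0<\varepsilon\le1$. Let $L$ be a Weil divisor such that $L-K_X-B$ is nef and big and $i:=h^0(X,L)\ge1$. Then
\[
(L-K_X-B)^2\le\max\left\{\frac{(2i+1)^2}{i},\ \frac{(1+\varepsilon)^2}{\varepsilon}(i+1)\right\}.
\]
\end{cor}

The case $L=0$ is the volume bound for weak log del Pezzo surfaces. Its optimal form is due to Jiang \cite{Jia13}. His bound coincides with ours when $2/\varepsilon$ is an integer and improves on it slightly in between. For $L=0$ in higher dimension, the optimal exponent of $\varepsilon$ was found by Bie, Du and Yu \cite{BDY26}.

Our method is to attach to $(X,D)$ a Newton--Okounkov polygon of area $\frac12D^2$ with at most $i$ interior lattice points. These polygons come from \cite{LM09,KLM12}. K\"uronya and Lozovanu studied their shape at a very general point \cite{KL14} and combined them with vanishing theorems \cite{KL15}. The polygon does not see the denominator. However, the denominator matters only if $X$ is fibred by curves of small degree, and there we compare the Zariski decomposition with an adjoint form. Section~\ref{sec:proofs} carries this out. In Section~\ref{sec:appl} we prove Corollary~\ref{cor:log}, treat the case $i=0$, and return to polytopes, now of arbitrary dimension.

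\section{Proofs of Theorems 1.1, 1.2 and 1.3}\label{sec:proofs}

The numbers $i$, $\ell$, $D^2$ and the hypotheses of the theorems are preserved under pull-back to a resolution. We therefore assume that $X$ is smooth and that $D$ has snc support. A form is then adjoint if and only if $\dv\omega+\up D\ge0$, because the pair $(X,\up D-D)$ is klt. Throughout, we write
\[
M:=i+1 .
\]
A \emph{fibration} is a morphism with connected fibres onto a smooth curve. It is a \emph{ruling} if its general fibre is $\PP^1$. We need three known results.

\begin{prop}\label{prp:known}
Let $X$ be a smooth projective surface and $D$ a nef and big $\R$-divisor.
\begin{enumerate}
\item \textup{(Kawamata--Viehweg, see \cite[Chapter 3]{Fuj17})} If the fractional part of $D$ has snc support, then $H^p(X,K_X+\up D)=0$ for $p>0$.
\item \textup{(\cite[Section 6.2]{LM09}, \cite[Section 2]{KLM12})} Let $C$ be a smooth irreducible curve and $\mu:=\sup\{t\mid D-tC\text{ is big}\}$. For $0\le t<\mu$, let $D-tC=P_t+N_t$ be the Zariski decomposition. Then $C$ is not a component of $N_t$, and the coefficients of $N_t$ are convex non-decreasing functions of $t$ that vanish at $0$. The function $\beta(t):=P_t\cdot C$ is concave and extends continuously to $[0,\mu]$, and $D^2=2\int_0^\mu\beta$.
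\item \textup{(Ein--Lazarsfeld \cite{EL93})} Let $x\in X$ be very general. Every irreducible curve $\Gamma$ of multiplicity $m\ge1$ at $x$ moves in a non-trivial algebraic family and satisfies $\Gamma^2\ge m(m-1)$.
\end{enumerate}
\end{prop}

In (2), we regard $P_t=D-tC-N_t$ as an actual divisor. We put
\[
\Delta_C:=\{(t,y)\mid 0\le t\le\mu,\ 0\le y\le\beta(t)\}.
\]

\begin{lemma}\label{lem:count}
Let $C$ be a smooth irreducible curve of genus $g$ which is not a component of $D$. For integers $0<j<\mu$, put $\delta_j:=\deg\up{(D-N_j)|_C}-jC^2$, so that $\delta_j\ge\beta(j)>0$. Then
\[
\ell\le|\Delta_C\cap\Z^2|\qquad\text{and}\qquad i\ge\sum_{0<j<\mu}(g-1+\delta_j).
\]
In particular, $\Delta_C$ has at most $i$ interior lattice points.
\end{lemma}

\begin{proof}
Filter $H^0(X,\dn D)$ by the order along $C$. If $h$ has order $j$, then $G:=\dv h+D-jC$ is effective and does not contain $C$. In particular $0\le j\le\mu$. Let $t\le j$ with $0\le t<\mu$. The effective divisor $G+(j-t)C$ is numerically equivalent to $D-tC$, so it contains $N_t$. Hence $G\ge N_t$. The $j$-th graded piece therefore induces a linear system on $C$ whose moving part has degree at most
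\[
(G-N_t)\cdot C=\beta(t)-(j-t)C^2 .
\]
Letting $t$ tend to $j$, we see that this piece has dimension at most $\dn{\beta(j)}+1$. This proves the first inequality.

Now fix $0<j<\mu$. Let $\varphi\colon X'\to X$ be a log resolution of the supports of $D$, $N_j$ and $C$, and let $C'\cong C$ be the strict transform. The divisor $P:=\varphi^*P_j$ is nef and big and has coefficient $-j$ along $C'$. By Proposition~\ref{prp:known}(1), the restriction
\[
H^0(X',K_{X'}+C'+\up P)\longrightarrow H^0(C',K_{C'}+\up P|_{C'})
\]
is surjective. By transversality, the line bundle $\up P|_{C'}$ has degree $\delta_j$. So the target has dimension at least $g-1+\delta_j$. We have
\[
C'+\up P\le\up{\varphi^*D}-(j-1)C',
\]
with equality along $C'$. Thus the source consists of adjoint forms, and those with nonzero image vanish along $C$ to order exactly $j-1$. Summing over $j$ gives the second inequality. Finally, $\Delta_C$ has $\up{\beta(j)}-1\le\delta_j-1$ interior lattice points on the line $t=j$.
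\end{proof}

We first apply this to the exceptional curve over a very general point. The next lemma is essentially known, compare \cite[Section 4]{KL14} and \cite{HK03}. We include a proof for nef and big real divisors.

\begin{lemma}\label{lem:generic}
Let $\pi$ be the blow-up of a very general point $x$, with exceptional curve $C$, and form $\beta$ for $\pi^*D$ and $C$. Let $s$ be the largest number such that $\pi^*D-sC$ is nef. Then $s>0$, we have $\beta(t)=t$ on $[0,s]$, and $\beta$ is non-increasing on $[s,\mu]$. Moreover, $D^2\le2s^2$, or $X$ has a fibration whose general fibre satisfies $D\cdot F=s$.
\end{lemma}

\begin{proof}
For $t\le s$ we have $N_t=0$, so $\beta(t)=t$. If $s^2=D^2$, then $\mu=s$ and we are done.

Otherwise $s^2<D^2$ and $s<\mu$. Fix $t_1\in(s,\mu)$. For $s<t\le t_1$, the divisor $\pi^*D-tC$ is negative on a component of $N_t\le N_{t_1}$. One of the finitely many components of $N_{t_1}$ has this property for $t$ arbitrarily close to $s$. It is the strict transform $\tilde\Gamma$ of a curve $\Gamma$ of multiplicity $m\ge1$ at $x$, and
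\[
D\cdot\Gamma=sm,\qquad \tilde\Gamma^2=\Gamma^2-m^2<0 .
\]
Proposition~\ref{prp:known}(3) gives $\Gamma^2\ge0$ and $-\tilde\Gamma^2\le m$. In particular $s>0$, by the Hodge index theorem.

For $s<t<\mu$, let $c$ be the coefficient of $\tilde\Gamma$ in $N_t$. Then
\[
(s-t)m=(P_t+N_t)\cdot\tilde\Gamma\ge c\,\tilde\Gamma^2\ge-cm .
\]
Hence $c\ge t-s$ and $\beta(t)=t-N_t\cdot C\le s$. So the concave function $\beta$ has its maximum at $s$, and it is non-increasing from there on.

If $m\ge2$, the Hodge index theorem gives $D^2\le s^2m^2/\Gamma^2\le2s^2$. If $m=1$, then $\Gamma^2=0$. The curves of the family in which $\Gamma$ moves are then pairwise disjoint, so they are fibres of a fibration.
\end{proof}

In the situation of the lemma, the horizontal slice of $\Delta_C$ at height $y\in[0,s]$ has the form $[y,y+r(y)]$. The function $r$ is concave and non-negative, and $r(y)+y$ is non-increasing. For integers $0<j<s$, put $i_j:=\up{r(j)}-1\ge0$. Proposition~\ref{prp:known} and Lemma~\ref{lem:count} give
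\begin{equation}\label{eq:rows}
D^2=2\int_0^s r,\qquad \ell\le\sum_{0\le j\le s}\big(\dn{r(j)}+1\big),\qquad\sum_{0<j<s}i_j\le i .
\end{equation}
If $i_j=0$, then $r(j)\le1$ and hence $s\le j+1$. So only the last of the numbers $i_j$ can vanish. The area estimate below is similar to the one for convex bodies in \cite[Proposition 3.3]{Boh23}.

\begin{lemma}\label{lem:wide}
Let $i\ge1$, and assume that $s\ge2$ or $D^2\le2s^2$. Then $D^2\le4M+\frac1i$. Moreover, $\ell\le3M+3$ or $(i,\ell)=(1,10)$.
\end{lemma}

\begin{proof}
Suppose first that $s<2$, so that $D^2\le2s^2<8$. The polygon $\Delta_C$ contains the triangle with vertices $(0,0)$, $(s,s)$ and $(\mu,0)$. Hence $r(0)=\mu\le D^2/s<4$, and $r(1)<3$ if $s\ge1$. This gives $\ell\le7$.

Now let $s\ge2$. By concavity, $\int_0^2r\le2r(1)\le2i_1+2$. For $2\le j<s$, we have $r(j+y)\le i_j+1-y$. So the part of $\int r$ between $j$ and $j+1$ is at most $i_j+\frac12$. If $s=2$, or if $s>2$ and $i_2\ge1$, then
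\[
\sum_{j\ge2}\big(i_j+\tfrac12\big)\le2\sum_{j\ge2}i_j,
\]
because at most one $i_j$ vanishes. In these cases $D^2\le4M$.

If $s>2$ and $i_2=0$, then $r(2)\le1$ and $u:=r(1)-r(2)\ge\max\{1,r(1)-1\}$. Concavity gives $r(y)\le r(2)-u(y-2)$ for $y\ge2$. Hence
\[
D^2\le4r(1)+\frac{r(2)^2}{u}\le4r(1)+\frac1{\max\{1,r(1)-1\}} .
\]
The right-hand side increases with $r(1)$, and $r(1)\le M$. Thus $D^2\le4M+\frac1i$.

It remains to bound $\ell$. Since $r(0)+r(2)\le2r(1)$, the terms $j=0,1,2$ of the sum in \eqref{eq:rows} add up to at most $3r(1)+3\le3i_1+6$. This settles the case $s<3$. For $2\le j\le s-1$, we have
\[
\dn{r(j+1)}+1\le r(j)\le i_j+1 .
\]
If $i_2\ge1$, these terms add up to at most $3\sum_{j\ge2}i_j$, again because at most one $i_j$ vanishes. Then $\ell\le3i+6$. If $i_2=0$ and $s\ge3$, then $s=3$, $r(2)=1$ and $r(3)=0$. Hence $r(1)\le2$ and $\ell\le10$, which is at most $3i+6$ unless $i=1$.
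\end{proof}

We turn to fibrations of small degree. A general fibre $F$ is smooth and meets the support of $D$ transversally. Let $k\ge2$ and let $kD$ be integral. We call $(X,D)$ \emph{thin} if $X$ has a ruling with $D\cdot F=1+\frac1k$ such that the horizontal part of $D-\dn D$ is $\frac1k\sigma$ for a section $\sigma$. In the next lemma, $i=0$ is allowed.

\begin{lemma}\label{lem:fibre}
Let $F$ be a general fibre of a fibration, with $s:=D\cdot F<2$, and let $0<\varepsilon\le1$. Assume that $F$ carries a nonzero rational $1$-form $\eta$ such that
\[
a_p:=\ord_p(\eta)+\ord_p(D|_F)+1\ge\varepsilon\qquad\text{for all }p\in F .
\]
Then one of the following holds:
\begin{enumerate}
\item[(a)] $D^2<4M$ and $\ell\le2M+2$.
\item[(b)] $F\cong\PP^1$, and there is a real number $A\ge\max\{\varepsilon,s-1\}$ with
\[
D^2\le M\max\{2s,\ s^2/A\},\qquad\ell\le M+2+Ms/A .
\]
Moreover, if $kD$ is integral, $k\ge2$, $s>1$ and $A<\frac2k$, then $(X,D)$ is thin.
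\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:count} with $C=F$. Here $\beta=s-\nu$, where $\nu(t):=N_t\cdot F$ is convex and non-decreasing with $\nu(0)=0$. If $\mu\le M$, then $\Delta_F\subseteq[0,M]\times[0,s]$ and (a) holds.

Let $\mu>M$. The non-negative integers $g-1+\delta_j$ for $j=1,\dots,M$ have sum at most $M-1$. Hence $g=0$, and $\delta_j=1$ for some $j\le M$. From $\beta(j)\le1$ we get $\nu(j)\ge s-1$. If the coefficient of $N_j|_F$ were smaller than $a_p$ at every point $p$, then
\[
\dv\eta+\up{(D-N_j)|_F}
\]
would be effective. But this divisor has degree $-1$. So $\nu(j)\ge\varepsilon$, and $A:=\nu(M)\ge\nu(j)$ is at least $\max\{\varepsilon,s-1\}$.

Let $\kappa\ge A/M$ be the slope of a supporting line of $\nu$ at $M$. Then $\beta(t)\le\min\{s,\,s-A-\kappa(t-M)\}$. Integration gives
\[
D^2\le2sM+\frac{s(s-2A)}{\kappa}\le M\max\{2s,\ s^2/A\}.
\]
For $t>M$ we have $\nu(t)\ge tA/M>s-1$. Hence $\mu\le Ms/A$, and $\beta(t)<1$ for $t>M$. So $\Delta_F$ has at most $Ms/A+1$ lattice points at height $0$, at most $M+1$ at height $1$, and no others. This bounds $\ell$.

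Now make the additional assumptions in (b). We have $1<s\le1+A<1+\frac2k$, so $s=1+\frac1k$. Since $\dv\eta+\up{D|_F}\ge0$, the degree of $\up{D|_F}$ is at least $2$. Subtracting $N_j|_F$ from $D|_F$ lowers the degree of the round-up to $1$. Lowering the round-up at a point requires a coefficient of at least $\frac1k$, while $N_j|_F$ has degree less than $\frac2k\le1$. So the round-up drops at exactly one point $p$, and it drops by one. It follows that $\deg\up{D|_F}=2$ and that $\ord_p(D|_F)$ has fractional part $\frac1k$. The effective divisor $\up{D|_F}-D|_F$ has degree $1-\frac1k$, so it is supported at $p$. Thus $(X,D)$ is thin.
\end{proof}

We will use (b) through the following estimate. If $0<\alpha\le1$, $s<2$ and $A\ge\max\{\alpha,s-1\}$, then
\begin{equation}\label{eq:alpha}
\max\{2s,\ s^2/A\}\le\frac{(1+\alpha)^2}{\alpha},\qquad\frac sA\le1+\frac1\alpha .
\end{equation}
Indeed, $s\le1+A$, and the function $(1+x)^2/x$ decreases on $(0,1]$ to the value $4$. For $A\ge1$ we simply have $s^2/A<4$.

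\begin{proof}[Proof of Theorem~\ref{thm:real}]
Note that $(2i+1)^2/i=4M+\frac1i$ and $b=\ell-M+1$. By Lemmas~\ref{lem:generic} and~\ref{lem:wide}, we may assume that $X$ has a fibration with $D\cdot F<2$. Choose $F$ general with respect to $D$ and $\dv\omega$. Let $z$ be the pull-back of a local parameter of the base at the image of $F$, and let $\eta$ be the residue of $\omega/z$ along $F$. Then $\dv\eta=(\dv\omega)|_F$. So each $a_p$ equals $1$ or equals $a_E(\omega)$ for a horizontal curve $E$. Lemma~\ref{lem:fibre} and \eqref{eq:alpha} with $\alpha=\varepsilon$ now give both bounds. Moreover, $D^2>4M+\frac1i$ can only occur in case (b), which proves the last assertion.

For sharpness, let $\tau$ be a rational number in $(0,1]$ or let $\tau=1+\frac1i$. Consider the triangle
\[
T_\tau:=\conv\big((0,\tau),(0,-1),(M+M/\tau,-1)\big).
\]
Its interior lattice points are $(1,0),\dots,(i,0)$, and it gives $D^2=M(1+\tau)^2/\tau$. It contains $(0,0)$ and $(2,0)$. Hence $(1,0)$ has lattice distance at least $\min\{1,\tau\}$ from every rational supporting line. The corresponding form thus has $a_E\ge\min\{1,\tau\}$ for all toric divisors $E$. Since the boundary of a smooth toric model is snc, the same holds for all $E$.

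The values $\tau=1+\frac1i$ and $\tau=\varepsilon$ realize the two terms in the bound for $D^2$. The value $\tau=1$ gives $b=2i+6$. If $n:=\dn{M/\varepsilon}>M$, then $\tau=M/n$ gives $b=i+4+n$.
\end{proof}

\begin{rem}
If $D$ is Cartier and $i\ge1$, we can take $\varepsilon=1$. We get $b\le2i+6$ and $D^2\le4i+4$ for $i\ge2$, as well as $b\le9$ and $D^2\le9$ for $i=1$. On a rational surface, $i$ is the arithmetic genus of $D$, and these are the bounds of Castelnuovo and Enriques. On a toric surface, they are Scott's.
\end{rem}

For the rest of this section, let $k\ge2$, let $kD$ be integral and let $i\ge1$. Every adjoint form satisfies the hypothesis of Theorem~\ref{thm:real} with $\varepsilon=\frac1k$. In terms of $\ell$ and $M$, the three inequalities to be proved are
\begin{equation}\label{eq:goal}
\ell\le(k+2)M+2,\qquad kD^2\le(k+1)^2M,\qquad k^2D^2-\ell\le(k^3+2k^2-2)M-2 .
\end{equation}

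\begin{lemma}\label{lem:notthin}
Assume that $(X,D)$ is not thin. Then the first two inequalities in \eqref{eq:goal} hold, and they are strict unless $(k,i)=(2,1)$. For $k\ge3$, the third one holds and is strict.
\end{lemma}

\begin{proof}
We go through the cases in the proof of Theorem~\ref{thm:real}. In case (b) of Lemma~\ref{lem:fibre}, we now have $s\le1$ or $A\ge\frac2k$. In the former case we use $A\ge\frac1k$. In the latter we use \eqref{eq:alpha} with $\alpha=\frac2k$. Altogether, we obtain
\[
D^2\le\max\left\{4M+\frac1i,\ kM,\ \frac{(k+2)^2}{2k}M\right\},
\]
and $\ell\le(k+1)M+3$ unless $(i,\ell)=(1,10)$. Since $M\ge2$, the first claim follows by direct comparison. For $k\ge3$ and $M\ge2$, we have
\[
(k^3-2k^2-2)M>k^2+2,\qquad(2k^2-2)M>2,\qquad\big(\tfrac12k^3-2k-2\big)M>2 .
\]
Applied to the three terms of the maximum, these give $k^2D^2<(k^3+2k^2-2)M-2$. As $\ell\ge0$, the second claim follows.
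\end{proof}

A thin pair can be compared with a pair on a $\PP^1$-bundle. Let $\pi\colon X\to Y$ be a birational morphism onto a smooth surface, and put $D_Y:=\pi_*D$. This divisor is nef and big. Factor $\pi$ into blow-ups of points $p$, possibly infinitely near, and let $E_p$ be the total transforms of the exceptional curves. Then
\[
D=\pi^*D_Y-\sum_p m_pE_p,\qquad m_p=D\cdot E_p\in\tfrac1k\Z_{\ge0},\qquad D^2=D_Y^2-\sum_p m_p^2 .
\]
We put $m_p:=0$ for points that are not blown up.

\begin{lemma}\label{lem:model}
Let $(X,D)$ be thin, with ruling $f\colon X\to B$. Then there is a birational morphism $X\to Y$ over $B$ onto a $\PP^1$-bundle such that
\begin{enumerate}
\item $m_p=0$ for all points $p$ on $\sigma\subseteq Y$,
\item $i(Y,D_Y)\le i$,
\item $0\le\ell(Y,D_Y)-\ell\le\sum_p\frac12km_p(km_p+1)\le k^2(D_Y^2-D^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=1+\frac1k$. For a smooth curve $\Gamma$ through $p$, let $I_p(\Gamma)$ be the sum of the $m_{p'}$, where $p'$ runs over $p$ and the points infinitely near to $p$ on the strict transforms of $\Gamma$. Since $D$ is nef, we have
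\begin{equation}\label{eq:prox}
I_p(F)\le s,\qquad I_{p'}(E)\le m_p .
\end{equation}
Here $F$ is the fibre through a point $p\in Y$ in the first inequality, and $p'$ is a point on the exceptional curve $E$ of any point $p$ in the second. In particular, if $m_p=0$, then all points infinitely near to $p$ have multiplicity zero.

\emph{Choice of $Y$.} Every singular fibre of a ruling contains a $(-1)$-curve disjoint from a given section. Contracting such curves, we reach a $\PP^1$-bundle $Y$ with property (1). Suppose that some $p\in Y$ has $m_p=s$. Let $Y'$ be the elementary transform of $Y$ at $p$. It is again dominated by $X$. The contracted fibre becomes a point on $\sigma$ of multiplicity $s-m_p=0$, so (1) is preserved. We have $D_{Y'}^2=D_Y^2-s^2$, while always $D_{Y'}^2\ge D^2>0$. So this process stops, and we may assume $m_p\le1$ for all $p\in Y$.

\emph{Proof of (2).} The divisor $\Lambda:=\up{D_Y}-D_Y$ is supported on $\sigma$ and fibres, and its coefficients are at most $1-\frac1k$. We extend $\Lambda$ to all successive blow-ups of $Y$ by giving the exceptional curve of a point $p$ the coefficient
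\[
\operatorname{mult}_p(\Lambda)+m_p-1 .
\]
Let $\omega$ be adjoint for $D_Y$. The numbers $1-a_E(\omega)$, computed for $D$, obey the same recursion. Their initial divisor is $-\dv\omega-D_Y\le\Lambda$. So $\omega$ is adjoint for $D$ as soon as all coefficients of the extended $\Lambda$ are less than $1$.

Call a point $p$ \emph{good} if near $p$ we can write $\Lambda=c\Gamma+c'\Gamma'$ with smooth transversal curves $\Gamma,\Gamma'$ through $p$, such that
\[
c<1,\qquad c'<1,\qquad\max\{c',0\}+I_p(\Gamma)\le1 .
\]
Zero coefficients are allowed. Blow up a good point, and write $m=m_p$ and $I=I_p(\Gamma)\ge m$. The exceptional curve $E$ gets the coefficient $c_E=c+c'+m-1\le c$. We claim that all points of $E$ are good. At the point on the strict transform of $\Gamma$, we use that curve and obtain
\[
\max\{c_E,0\}+I-m=\max\{c+c'+I-1,\ I-m\}\le1 .
\]
At any other point $p'$, we use $E$ in the role of $\Gamma$, together with $I_{p'}(E)\le m\le I$. By induction, all coefficients over a good point are less than $1$.

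Points $p\in Y$ with $m_p=0$ are good. Any other point $p\in Y$ lies outside $\sigma$, so $\Lambda=cF$ near $p$ with $c\le1-\frac1k$. Moreover, $\frac1k\le m\le1$ and $I:=I_p(F)\le1+\frac1k$. Its exceptional curve $E$ has coefficient $c+m-1<1$. The point of $E$ on the strict transform of $F$ is good, because $\max\{c+I-1,\,I-m\}\le1$. The other points of $E$ are good, because $m\le1$. This proves (2).

\emph{Proof of (3).} Vanishing to order $n$ at a point imposes at most $\frac12n(n+1)$ linear conditions. Hence $H^0(X,kD)$ has codimension at most
\[
N:=\sum_p\tfrac12km_p(km_p+1)
\]
in $H^0(Y,kD_Y)$. A function $h\in H^0(Y,\dn{D_Y})$ lies in $H^0(X,\dn D)$ if and only if $h^k\in H^0(X,kD)$. So the linear subspace $H^0(X,\dn D)$ of $H^0(Y,\dn{D_Y})$ is the common zero set of $N$ polynomials. By Krull's principal ideal theorem, its codimension is at most $N$. Finally, $N\le\sum_p(km_p)^2$.
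\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scott}]
The pair $(\FF_{kM},D_{k,i})$ attains both bounds. By Lemma~\ref{lem:notthin}, we may assume that $(X,D)$ is thin. Take $Y$ as in Lemma~\ref{lem:model}, and denote its ruling by $f$ again. After adding a principal divisor, we have
\[
D_Y=\big(1+\tfrac1k\big)\sigma+f^*\Theta
\]
with $k\Theta$ integral. Let $q$ be the genus of $B$ and let $\rho$ be the number of non-integral coefficients of $\Theta$. Put
\[
n:=-\sigma^2,\qquad\lambda:=D_Y\cdot\sigma\ge0,\qquad e:=\deg\up\Theta-n .
\]
The divisor $K_Y+\up{D_Y}$ is linearly equivalent to the pull-back of a divisor of degree $2q-2+e$. So Riemann--Roch and Lemma~\ref{lem:model}(2) give $q-1+e\le i$. Moreover,
\[
\lambda+\big(1+\tfrac1k\big)n=\deg\Theta\le e+n-\tfrac\rho k .
\]
Thus
\begin{equation}\label{eq:en}
e\le M-q,\qquad n\le ke-\rho-k\lambda .
\end{equation}
If $e=M$ and $\rho=\lambda=0$, then $q=0$ and $n=kM$, and $(Y,D_Y)$ is the pair $(\FF_{kM},D_{k,i})$ up to a principal divisor. We call this the \emph{model case}.

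From \eqref{eq:en} we obtain
\begin{equation}\label{eq:vol}
k^2D_Y^2=(k+1)^2n+2k(k+1)\lambda\le k(k+1)^2e-(k+1)^2\rho-k(k^2-1)\lambda .
\end{equation}
Hence $kD^2\le(k+1)^2M$. Equality forces the model case and $m_p=0$ for all $p$.

The bundle $f_*\mathcal O_Y(\dn{D_Y})$ is an extension of two line bundles of degrees
\begin{equation}\label{eq:deg}
d_1=e-\rho,\qquad d_2=e+n-\rho .
\end{equation}
By \eqref{eq:en}, we have $d_1\le M$ and $d_2\le(k+1)M$. Therefore $\ell\le\ell(Y,D_Y)\le(k+2)M+2$.

Suppose that equality holds. Then we are in the model case, and $D$ and $D_Y$ have the same sections. The divisor $\dn{D_Y}=D_Y-\frac1k\sigma$ is base point free. So for each point $p\in Y\setminus\sigma$, there is a section $h$ such that $\dv h+D_Y$ does not pass through $p$. Since $\dv h+D\ge0$, this gives $m_p=0$. By Lemma~\ref{lem:model}(1) and \eqref{eq:prox}, all multiplicities vanish, and $D$ is the pull-back of $D_Y$.
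\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pick}]
By Lemma~\ref{lem:notthin}, we may assume that $(X,D)$ is thin. We keep the notation of the previous proof. By \eqref{eq:deg} and Riemann--Roch,
\[
\ell(Y,D_Y)\ge2e+n-2\rho+2-2q .
\]
Combining this with Lemma~\ref{lem:model}(3), the equality in \eqref{eq:vol}, and \eqref{eq:en}, we get
\begin{align*}
k^2D^2-\ell&\le k^2D_Y^2-\ell(Y,D_Y)\\
&\le(k^2+2k)n+2k(k+1)\lambda-2e+2\rho+2q-2\\
&\le(k^3+2k^2-2)e-(k^2+2k-2)\rho-k(k^2-2)\lambda+2q-2\\
&\le(k^3+2k^2-2)M-2 .
\end{align*}
This is the third inequality in \eqref{eq:goal}. If equality holds, then we are in the model case, so that $\ell(Y,D_Y)-\ell=\tilde b$. Furthermore, the last two inequalities in Lemma~\ref{lem:model}(3) are equalities. This means that $km_p\in\{0,1\}$ for all $p$, and that $km_p=1$ for exactly $\tilde b$ points.

For sharpness, let $0\le\tilde b\le(k+2)M+2$ and $n=kM$. Blow up $\tilde b$ general points of $\FF_n$ and put
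\[
D:=\pi^*D_{k,i}-\tfrac1k\sum_j E_j .
\]
We have $kD_{k,i}\sim(k+1)(\sigma+nF)$. Any set of at most $n$ general points lies on a smooth irreducible member of $|\sigma+nF|$. Its strict transform has non-negative self-intersection and is therefore nef. Since $\tilde b\le(k+1)n$, we can divide the points into $k+1$ such sets. Hence $D$ is nef, and $k^2D^2=k(k+1)^2M-\tilde b>0$.

We have $\up D=\pi^*\up{D_{k,i}}$, so the blow-up does not change $i$. We also have $\dn D=\pi^*\dn{D_{k,i}}-\sum_jE_j$. General points impose independent conditions, so $\ell$ drops by exactly $\tilde b$.
\end{proof}

\begin{rem}
For polygons with $k\ge4$, $b\ge1$ and $\tilde b\ge2$, the term $\tilde b$ in Theorem~\ref{thm:pick} can be replaced by $2+k(\tilde b-2)$, see \cite[Theorem 1.3]{BS24}. Our examples show that this improvement is a toric phenomenon. It reflects the fact that $\FF_n$ has only two torus fixed points outside $\sigma$. For $k=2$, our argument proves the inequality of Theorem~\ref{thm:pick} only for thin pairs, and we leave the other pairs open.
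\end{rem}

\section{Log surfaces and rational polytopes}\label{sec:appl}

We begin with the translation to log pairs.

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The surface $X$ is klt and hence $\mathbb Q$-factorial. Write $K_X=\dv\omega_0$ and $D:=L-K_X-B$. Let $A_E\ge\varepsilon$ be the log discrepancy of $E$ with respect to $(X,B)$. For a nonzero rational function $h$, we have
\[
a_E(h\omega_0)=\ord_E(\dv h+L)+A_E .
\]
For curves $E$ on $X$, the first summand is an integer and $A_E\le1$. So if $h\omega_0$ is adjoint, then $\dv h+L\ge0$. Conversely, $\dv h+L\ge0$ implies $a_E(h\omega_0)\ge\varepsilon$ for all $E$. Thus the space of adjoint forms is $H^0(X,L)$, and Theorem~\ref{thm:real} applies.
\end{proof}

If $n:=(i+1)/\varepsilon$ is an integer, the second term of the bound is realized by $X=\FF_n$, $B=(1-\varepsilon)\sigma$ and $L=(i-1)F$.

Next we treat $i=0$. For integral divisors, Reider's theorem \cite{Rei88} gives adjoint sections once $D^2>4$, unless $X$ is covered by curves of small degree. The following is the sharp non-vanishing statement for rational divisors. Its toric case concerns lattice-free polygons, for which we refer to \cite{AW12}.

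\begin{thm}\label{thm:nonvanishing}
Let $X$ be a smooth projective surface and $k\ge2$. Let $D$ be a nef and big divisor with snc support such that $kD$ is integral and $D^2>(k+1)^2/k$. Then $H^0(X,K_X+\up D)\ne0$, unless $X$ has a ruling with $(K_X+\up D)\cdot F<0$. The constant $(k+1)^2/k$ is optimal.
\end{thm}

\begin{proof}
Assume that $i=0$ and that there is no such ruling. We show $D^2\le(k+1)^2/k$, noting that this number is at least $\frac92$. Let $s$ and $r$ be as in \eqref{eq:rows}.

If $s>1$, then $r(1)\le1$, and hence $s\le2$. A supporting line of $r$ at $1$ has slope $-\kappa$ with $\kappa\le r(1)/(s-1)$, because $r(s)\ge0$. Hence
\[
D^2\le2s\big(r(1)+\kappa(1-\tfrac s2)\big)\le\frac{s^2}{s-1}.
\]
For $s\ge\frac32$, this is at most $\frac92$. For $s<\frac32$, we have $2s^2<\frac92$. So by Lemma~\ref{lem:generic}, we may assume that there is a fibration with $D\cdot F=s<2$.

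The divisor $K_F+\up{D|_F}$ has a nonzero section $\eta$. This holds by assumption if $F$ is rational, and by Riemann--Roch otherwise. The form $\eta$ satisfies $a_p\ge\frac1k$ for all $p$. Lemma~\ref{lem:fibre} with $M=1$ and \eqref{eq:alpha} finish the estimate.

The constant is attained by $(\FF_k,D_{k,0})$. There $K_X+\up D\sim-F$, where $F$ is the fibre of the only ruling.
\end{proof}

Finally, we deduce an inequality for polytopes of any dimension. Its statement is combinatorial, but the surfaces in its proof are in general not toric. Write $i(P)$ for the number of interior lattice points of a polytope $P$. We normalize the mixed volume by $\MV(\Sigma_d,\dots,\Sigma_d)=1$, where $\Sigma_d$ is the standard simplex.

\begin{cor}\label{cor:mixed}
Let $d\ge2$ and $k\ge2$. Let $P,Q_1,\dots,Q_{d-2}\subseteq\R^d$ be $d$-dimensional polytopes such that $kP$ and all $Q_j$ are lattice polytopes. Put
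\[
g:=\sum_{J\subseteq\{1,\dots,d-2\}}(-1)^{d-2-|J|}\ i\Big(P+\sum_{j\in J}Q_j\Big).
\]
If $g\ge1$, then
\[
\MV(P,P,Q_1,\dots,Q_{d-2})\le\frac{(k+1)^2}{k}(g+1).
\]
This bound is attained for all $d$, $k$ and $g$.
\end{cor}

\begin{proof}
Choose a smooth projective toric variety $Z$ whose fan refines the normal fans of all the polytopes. Let $D$ and $H_j$ be the divisors of $P$ and $Q_j$. The $H_j$ are big and base point free. By Bertini's theorem, general members of the systems $|H_j|$ intersect in a smooth irreducible surface $X$ which is transversal to the toric boundary. The pair $(X,D|_X)$ is a $k$-rational polarized surface, and $(D|_X)^2$ is the mixed volume in question.

By adjunction, $K_X+\up{D|_X}$ is the restriction of $K_Z+\up D+\sum_jH_j$. The Koszul resolution gives
\[
\chi\big(X,K_X+\up{D|_X}\big)=\sum_J(-1)^{d-2-|J|}\,\chi\Big(Z,K_Z+\up D+\sum_{j\in J}H_j\Big).
\]
By Kawamata--Viehweg vanishing on $X$ and on $Z$, all these Euler characteristics are dimensions of spaces of sections. On $Z$, they count the interior lattice points of $P+\sum_{j\in J}Q_j$. So $(X,D|_X)$ has $i=g$, and Theorem~\ref{thm:scott} gives the bound.

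For sharpness, consider the triangle
\[
T:=\conv\big((0,0),((k+1)(g+1),0),(0,1+\tfrac1k)\big).
\]
Take $Q_j=\Sigma_d$ for all $j$ and $P=\conv(T\times\{0\},e_3,\dots,e_d)$. Then $X$ is birational to a plane with coordinates $x_1,x_2$, on which $x_3,\dots,x_d$ are affine linear functions. For a divisor $E$ over $X$, put $w:=(\ord_Ex_1,\dots,\ord_Ex_d)$. Then
\[
\ord_E(D|_X)=-\min_{v\in P}\langle v,w\rangle .
\]
We have $w_j\ge\min\{0,w_1,w_2\}$ for $j\ge3$, and $\Sigma_2\subseteq T$. So the minimum is attained on $T$. Hence $(X,D|_X)$ is equivalent to the toric pair of $T$, which is $(\FF_{k(g+1)},D_{k,g})$.
\end{proof}

\end{document}
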